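\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\title{Parabolic Stein surfaces without special exhaustions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a pseudoconvex domain in $\C^2$ on which all bounded above plurisubharmonic functions are constant, but no plurisubharmonic exhaustion is maximal outside a compact set. This gives a negative answer to the question of Aytuna and Sadullaev whether parabolic Stein manifolds are $S$-parabolic. In analogy with the description of geodesic lines due to Darvas and McCleerey, we show that such an exhaustion would force a closed positive current on the complement of the domain. We then build a holomorphic family of polar sets whose monodromy rules out these currents. Finally, we give applications to tame isomorphisms and to rational approximation.
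\end{abstract}

\section{Introduction}

Let $X$ be a connected Stein manifold of dimension $n$. One calls $X$ \emph{parabolic} if every plurisubharmonic (psh) function on $X$ that is bounded above is constant. One calls $X$ \emph{$S$-parabolic} if it has a \emph{special exhaustion}: a psh function $\rho$ with relatively compact sublevel sets that is maximal outside a compact set $K$, i.e.,
\begin{equation}\label{eq: special}
(dd^c \rho)^n = 0 \ \textup{ on } \ X \setminus K.
\end{equation}

Special exhaustions underlie the value distribution theory of Griffiths--King and Stoll \cite{GK,St}, and they allow one to define Green functions with pole at infinity \cite{Ze}. Parabolicity, on the other hand, is the natural condition from the point of view of function spaces: by a theorem of Aytuna--Krone--Terzio\u{g}lu, it holds if and only if $\OO(X)$ and $\OO(\C^n)$ are isomorphic as Fr\'echet spaces (\cite{AKT}, see \cite[Theorem 1]{AS}).

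Every $S$-parabolic manifold is parabolic. For $n=1$ the converse is the classical theorem on the existence of Evans--Selberg potentials (see \cite{SN}). In higher dimensions special exhaustions are known to exist on affine varieties, and on complements of zero sets of Weierstrass polynomials \cite{AS}. Aytuna and Sadullaev asked whether the two notions agree on Stein manifolds of arbitrary dimension \cite[Problem 2]{AS}. To our knowledge this question has remained open, and the purpose of this paper is to answer it.

\paragraph{Failure of the Evans--Selberg theorem on surfaces.} For a locally bounded psh exhaustion $\rho$ we introduce the volume function
$$M_\rho(r) := \int_{\{\rho < r\}} (dd^c \rho)^n,$$
and we say that $\rho$ has \emph{slow growth} if
\begin{equation}\label{eq: slow}
\int_0^\infty \frac{dr}{1+M_\rho(r)} = \infty.
\end{equation}
If $\rho$ is a special exhaustion then so is the locally bounded function $\max(\rho,0)$. The volume function of the latter is bounded, so \eqref{eq: slow} holds for it.

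\begin{theorem}\label{thm: main}
There exists a closed complete pluripolar set $E \subset \C^2$ such that $X := \C^2 \setminus E$ is Stein and parabolic, but has no psh exhaustion of slow growth. In particular, $X$ is not $S$-parabolic.
\end{theorem}

No continuity is required of the exhaustions in this statement. Since $M_\rho$ is increasing, the theorem gives $M_\rho(r)/r \to \infty$ for every locally bounded psh exhaustion of $X$. Hence parabolicity does not even imply the existence of an exhaustion with $M_\rho(r) = o(r)$, the moderate growth condition used by Demailly \cite{De85}.

\paragraph{Geodesic lines and zero mass currents.} Our problem has a parallel in the work of Darvas and McCleerey on weak geodesic lines in the space of K\"ahler potentials \cite{DM}. These are solutions $t \to u_t$ of a homogeneous Monge--Amp\`ere equation that exist for all $t \in \R$. By \cite[Theorem 1.1]{DM}, their Legendre transforms $\hat u_\tau = \inf_t (u_t - t\tau)$ have zero non-pluripolar mass. The reason is that the mass has to lie on a contact set for every time $t$, and only a pluripolar set survives all of these constraints. On a compact Riemann surface it follows that bounded lines are governed by two measures carried by polar sets \cite[Theorem 1.2]{DM}. The model is $\max(\vp_0,\vp_1+t)$, where $\vp_0,\vp_1$ are the potentials of the two measures, which may live on Cantor sets \cite[Example 5.3]{DM}.

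This contains the one dimensional case of our problem. Let $\vp_1$ be the potential of an Evans measure of a compact polar set $P \subset \mathbb P^1$, and let $\vp_0$ be the potential of a Dirac mass outside $P$. Then $\rho = \vp_0 - \vp_1$ is a special exhaustion of $\mathbb P^1 \setminus P$, and $\max(\vp_0,\vp_1+t) = \vp_1 + \max(\rho,t)$.

More generally, we attach to any psh exhaustion $\rho$ the line
\begin{equation}\label{eq: line}
u_t := \max(\rho,t), \ \ t \in \R,
\end{equation}
whose Legendre transform is $\hat u_\tau = (1-\tau)\rho$, $\tau \in [0,1]$. Thus \eqref{eq: special} is the zero mass condition away from $K$. If $X = Y \setminus E$ for some larger manifold $Y$, one can ask, in analogy with the results of \cite{DM}, whether the end $t = \infty$ of this line leaves a closed positive current on $E$. We show that this is indeed the case on surfaces.

By a \emph{box} in a complex surface $Y$ we mean a product $U = B \times \Delta \subset \C^2$, together with a holomorphic embedding of a neighborhood of $\overline U$ into $Y$. Here $B$ is a bounded domain with smooth boundary, not necessarily simply connected, and $\Delta$ is a disc centered at $0$. A closed set $E \subset Y$ is \emph{horizontal} in $U$ if it misses $\overline B \times \partial \Delta$ and meets $\{z\} \times \Delta$ for all $z \in B$. A closed positive $(1,1)$-current on $U$ supported in such a set has a \emph{degree}, namely its mass on a vertical fiber (see Section \ref{sec: prelim}).

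\begin{theorem}\label{thm: current}
Let $Y$ be a complex surface and $E \subset Y$ a closed set that is horizontal in a box $U$. If $Y \setminus E$ is Stein and has a psh exhaustion of slow growth, then there is a closed positive $(1,1)$-current on $U$, of positive degree, supported in $E$.
\end{theorem}

The pluripotential theory of compact K\"ahler manifolds used in \cite{DM} is not available here. Nothing is known about the size of $\rho$ near $E$, and $dd^c\rho$ may well have infinite mass there. Instead, we cut off and rescale the currents $dd^c u_t$ before letting $t \to \infty$. That the limit is closed comes from a length--area argument in the tradition of Ahlfors (cf.\ \cite{BS} for related limit currents in value distribution theory).

In the opposite direction, a global current of the right kind does produce a special exhaustion:

\begin{example}\label{ex: global}
Let $\psi \leq \log^+\|x\| + C$ be psh on $\C^2$. Assume that $E = \{\psi = -\infty\}$ is closed and misses the closed unit ball, and that $\psi$ is pluriharmonic off $E$. Then $2\log^+\|x\| - \psi$ is a special exhaustion of $\C^2 \setminus E$.
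\end{example}

\paragraph{Families of polar sets.} We will say that a psh function $\psi$ is a \emph{zero mass potential} for a closed set $A$ if $A = \{\psi = -\infty\}$ and $\psi$ is pluriharmonic off $A$. Our next result shows that such potentials can exist locally, while monodromy prevents the existence of any global current.

\begin{theorem}\label{thm: family}
There exist a Riemann surface $R$, which is the interior of a pair of pants, and a closed set $A \subset R \times \C$ such that the following hold:\\
\textup{(i)} the projection $A \to R$ is proper and surjective;\\
\textup{(ii)} $A$ has a zero mass potential near each of its points;\\
\textup{(iii)} if $B \subset R$ is a domain with $\pi_1(B) \to \pi_1(R)$ surjective, then every closed positive $(1,1)$-current on $B \times \C$ supported in $A$ has degree zero.
\end{theorem}

The set $A$ is the image of a classical lamination, the suspension of the action of a free group on its space of ends. This action has no invariant probability measure, and (iii) is an instance of the relation between closed currents and invariant transverse measures, going back to Plante and Sullivan \cite{Pl,Su}. What needs to be done is to map this lamination holomorphically onto a \emph{pluripolar} set, while keeping its leaves distinct. We achieve this with a Poincar\'e series whose terms decay doubly exponentially. To get a closed subset of $\C^2$, we then intersect a piece of $A$ with a Fatou--Bieberbach domain, a device long used to construct proper embeddings \cite{Ste}.

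\paragraph{Spaces of holomorphic functions.} It is proved in \cite[Section 3]{AS} that $\OO(X)$, graded by a suitable sequence of sup norms, is tamely isomorphic to a power series space of infinite type if and only if $X$ has a continuous special exhaustion. Our example therefore separates isomorphism from tame isomorphism. It also shows that Runge's theorem on rational approximation can fail on a pseudoconvex domain whose complement is only pluripolar.

\begin{coro}\label{cor: functions}
The domain $X$ in Theorem \ref{thm: main} can be chosen so that the following hold:\\
\textup{(i)} $\OO(X)$ is isomorphic to $\OO(\C^2)$, but it is not tamely isomorphic to a power series space of infinite type, in the sense of \cite{AS};\\
\textup{(ii)} there exist $f \in \OO(X)$ and a compact set $L \subset X$ such that $f$ is not a uniform limit on $L$ of quotients $F/G$, with $F,G \in \OO(\C^2)$ and $G$ zero free on $L$.
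\end{coro}

\paragraph{Higher dimensions.} Our obstruction is two dimensional, and we do not know whether there are counterexamples of dimension $n \geq 3$. Using the Legendre transform we obtain the following weaker statement.

\begin{coro}\label{cor: higher}
Let $X$ be as in Theorem \ref{thm: main} and $m \geq 1$. The parabolic Stein domain $X \times (\C^*)^m$ has no special exhaustion that is invariant under the rotations of $(\C^*)^m$.
\end{coro}

\section{Preliminaries}\label{sec: prelim}

In this section we fix notation, recall the results we need, and prove a compactness lemma for currents that are almost closed. We use $d^c = \frac{i}{2}(\bar\partial - \partial)$, so that $dd^c = i\partial\bar\partial$.

\paragraph{Pluripotential theory.} A psh function $u$ on an open subset $\Omega$ of a Stein manifold is \emph{maximal} if every psh function $v$ on $\Omega$ with $v \leq u$ outside a compact subset of $\Omega$ satisfies $v \leq u$ everywhere. This property passes to open subsets, and for locally bounded $u$ it is equivalent to $(dd^c u)^n = 0$ \cite{BT82}. We will also use the following facts.

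\begin{itemize}
\item[(a)] If $u_j,v_j,w_j$ are psh functions decreasing to locally bounded psh functions $u,v,w$, then $u_j\, dd^c v_j \wedge dd^c w_j \to u\, dd^c v \wedge dd^c w$ weakly \cite{BT82}.
\item[(b)] If $u$ is psh and locally bounded, and $t \in \R$, then the measures $(dd^c \max(u,t))^n$ and $(dd^c u)^n$ agree on the set $\{u > t\}$ \cite{BT87}.
\item[(c)] On a Stein manifold, every psh function is the limit of a decreasing sequence of smooth psh functions \cite{FN}.
\item[(d)] A closed pluripolar set does not disconnect a connected manifold, and psh functions that are bounded above extend across it \cite[Chapter I, \S 5]{De12}.
\item[(e)] In a Stein manifold, a closed set that is locally complete pluripolar is complete pluripolar \cite{Co}.
\end{itemize}

\paragraph{Horizontal currents.} Let $T$ be a positive $(1,1)$-current on a complex surface. For a continuous real $1$-form $\alpha$ we put
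$$\|\alpha\|_T^2 := \int i\alpha^{1,0} \wedge \alpha^{0,1} \wedge T.$$
In particular $\|d\chi\|_T^2 = \int d\chi \wedge d^c \chi \wedge T$. The Cauchy--Schwarz inequality takes the form
\begin{equation}\label{eq: CS}
\Big| \int \alpha \wedge \alpha' \wedge T \Big| \leq 2 \|\alpha\|_T \|\alpha'\|_T.
\end{equation}

Let $B$ be a connected Riemann surface and $\pi: B \times \C \to B$ the projection. If $S$ is a closed positive $(1,1)$-current on $B \times \C$ and $\pi$ is proper on its support, then $\pi_* S$ is a closed $0$-current, hence a constant $\deg S \geq 0$:
$$\int S \wedge \pi^* \gamma = \deg S \int_B \gamma \ \ \textup{ for all test $2$-forms $\gamma$ on $B$.}$$
This is the \emph{degree} of $S$. It is additive in $S$, and does not change if we pass to a subdomain or a covering of $B$. For an analytic curve it is the number of sheets over $B$.

In a box we use the coordinates $(z,w) \in B \times \Delta$, and we write $\beta := \frac{i}{2}dz \wedge d\bar z$.

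\begin{lemma}\label{lem: compact}
Let $U = B \times \Delta$ be a box and $\Delta' \Subset \Delta$ a smaller disc. Let $S_k$ be positive $(1,1)$-currents on $U$, supported in $B \times \Delta'$. Assume that there are $\ve_k \to 0$ such that
\begin{equation}\label{eq: almost_closed}
\int_U S_k \wedge \beta = 1, \ \ \ \ \Big| \int_U S_k \wedge d\alpha \Big| \leq \ve_k \|\alpha\|_{S_k}
\end{equation}
for all real test $1$-forms $\alpha$ on $U$. Then a subsequence of $S_k$ converges weakly to a closed positive current of positive degree.
\end{lemma}

\begin{proof}
Multiplying by a cutoff function of $w$ that equals $1$ near $\overline{\Delta'}$, we see that \eqref{eq: almost_closed} holds for all smooth $\alpha$ whose support projects into a compact subset of $B$.

First we bound the mass of $S_k$. Fix a real function $\theta \in C_c^\infty(B)$ and let
$$N_k^2 := \int_U \theta^2\, dd^c|w|^2 \wedge S_k.$$
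Below, $C$ denotes constants independent of $k$. Since $w$ is bounded, we have $\|\theta\, d^c|w|^2\|_{S_k} \leq C N_k$. Since $d\theta \wedge d^c\theta \leq C\beta$, we have $\|d\theta\|_{S_k} \leq C$. For $\alpha := \theta^2 d^c|w|^2$, the estimates \eqref{eq: almost_closed} and \eqref{eq: CS} now give
$$N_k^2 = \int_U S_k \wedge d\alpha - 2\int_U d\theta \wedge \theta\, d^c|w|^2 \wedge S_k \leq C N_k.$$
Thus $N_k \leq C$, and the trace measures $S_k \wedge (\beta + dd^c|w|^2)$ are locally uniformly bounded. After passing to a subsequence, $S_k$ converges to a positive current $S$ supported in $B \times \overline{\Delta'}$. For a fixed test form $\alpha$ the norms $\|\alpha\|_{S_k}$ are bounded, so $S$ is closed by \eqref{eq: almost_closed}.

It remains to rule out that the mass escapes to $\partial B$. Consider the probability measures $m_k := \pi_*(S_k \wedge \beta)$ on $B$. If $\alpha$ is a real test $1$-form on $B$, then $\|\pi^*\alpha\|_{S_k} \leq \sup |\alpha|$. By \eqref{eq: almost_closed}, the distributional gradient of $m_k$ is therefore a measure of total variation at most $\ve_k$. In particular $m_k$ has a density of bounded variation, which we also denote by $m_k$. Since $B$ is bounded, connected and smoothly bounded, the Poincar\'e inequality for such functions \cite[Section 3.4]{AFP} yields
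$$\int_B \Big| m_k - \frac{1}{\textup{area}(B)} \Big| \beta \leq C \ve_k.$$
As $\pi$ is proper on $B \times \overline{\Delta'}$, we have $m_k \to \pi_*(S \wedge \beta)$. We conclude that $\deg S = 1/\textup{area}(B) > 0$.
\end{proof}

\section{Exhaustions and their lines}

Throughout this section $X$ is a Stein surface and $\rho$ is a locally bounded psh exhaustion of $X$. Adding a constant does not affect \eqref{eq: slow}, so we assume that $\rho \geq 0$. We consider the line $u_t = \max(\rho,t)$ of \eqref{eq: line} and the closed positive currents
$$T_t := dd^c u_t, \ \ t \geq 0.$$
The current $T_t$ vanishes on the open set $\{\rho < t\}$, so its support leaves every compact subset of $X$ as $t \to \infty$. On the other hand, the volume function does not change along the line:

\begin{lemma}\label{lem: volume}
For $0 \leq t < r$ we have $M_{u_t}(r) = M_\rho(r)$.
\end{lemma}

\begin{proof}
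Let $\theta \in C_c^\infty(X)$ be equal to $1$ near the closure of $\{\rho < r\} = \{u_t < r\}$. This closure contains the support of $u_t - \rho$, hence
$$\int_X \theta \big( (dd^c u_t)^2 - (dd^c \rho)^2 \big) = \int_X (u_t - \rho)\, dd^c \theta \wedge dd^c (u_t + \rho) = 0.$$
By (b), the two measures agree on $\{\rho \geq r\}$. Therefore they give the same mass to $\{\rho < r\}$.
\end{proof}

As a consequence, slow growth provides cutoff functions of small energy at every time $t$:

\begin{prop}\label{prop: cutoff}
Suppose that $\rho$ has slow growth. For any $t \geq 0$, $\ve > 0$ and compact set $K \subset X$, there exists a real function $\chi \in C_c^\infty(X)$ with $\chi = 1$ on $K$ and $\|d\chi\|^2_{T_t} < \ve$.
\end{prop}

\begin{proof}
By (c) there are smooth psh functions $v_j \searrow u_t$. Fix $r_0 > \max(t, \sup_K v_1)$. Using \eqref{eq: slow}, pick $r_1 > r_0$ with
$$J := \int_{r_0}^{r_1} \frac{dr}{1+M_\rho(r)} > \frac{1}{\ve}.$$
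The function $q := J^{-1}(1+M_\rho)^{-1}$ on $(r_0,r_1)$ satisfies $\int q = 1$ and $\int q^2 M_\rho \leq 1/J < \ve$. We approximate it in $L^2$ by a function in $C_c^\infty(r_0,r_1)$ of integral $1$, and integrate. This gives $f \in C^\infty(\R)$ such that
$$f = 1 \textup{ on } (-\infty,r_0], \ \ \ f = 0 \textup{ on } [r_1,\infty), \ \ \ \int_{r_0}^{r_1} f'(r)^2 M_\rho(r)\, dr < \ve.$$
Let $G(r) := \int_r^\infty f'(s)^2 ds$ and $\chi_j := f(v_j)$. Then $\chi_j = 1$ on $K$. Both $\chi_j$ and $G(v_j)$ are smooth and supported in the closure of $\{\rho < r_1\}$, which is compact. Since $T_t$ is closed, it vanishes on $d\big(G(v_j) d^c v_j\big)$, and this means that
$$\|d\chi_j\|_{T_t}^2 = \int_X f'(v_j)^2\, dv_j \wedge d^c v_j \wedge T_t = \int_X G(v_j)\, dd^c v_j \wedge dd^c u_t.$$
For large $C$, the functions $G_1(r) := G(r) + C(r+r^2)$ and $G_2(r) := C(r+r^2)$ are convex and increasing on $[0,\infty)$. Thus $G_l(v_j)$ is psh and decreases to $G_l(u_t)$, for $l = 1,2$. By (a), the measures on the right hand side converge weakly to $G(u_t)(dd^c u_t)^2$. Their supports lie in a fixed compact set, so their masses converge as well. Fubini's theorem and Lemma \ref{lem: volume} now give
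$$\lim_{j \to \infty} \|d\chi_j\|_{T_t}^2 = \int_X G(u_t)(dd^c u_t)^2 = \int_{r_0}^{r_1} f'(r)^2 M_{u_t}(r)\, dr < \ve.$$
We take $\chi = \chi_j$ for $j$ large enough.
\end{proof}

We can now follow the line to its end.

\begin{proof}[Proof of Theorem \ref{thm: current}]
Let $\rho \geq 0$ be an exhaustion of slow growth of $X := Y \setminus E$. Choose a concentric disc $\Delta' \Subset \Delta$ with $E \cap \overline U \subset \overline B \times \Delta'$. The set $K_0 := \overline B \times (\overline \Delta \setminus \Delta')$ is compact in $X$, and we only consider times $t > \sup_{K_0} \rho$. For these $u_t = t$ near $K_0$, so the restriction of $T_t$ to $U \setminus E$ is supported in $B \times \Delta'$.

We claim that the measure $T_t \wedge \beta$ is not zero on $U \setminus E$. Suppose that it is, and let $E_z := \{w \in \Delta \ | \ (z,w) \in E\}$. Covering $U \setminus E$ by countably many bidiscs and using Fubini's theorem, we obtain that the subharmonic function $u_t(z,\cdot)$ is harmonic on $\Delta \setminus E_z$ for almost every $z \in B$. Fix such a $z$. As $u_t(z,\cdot) = t$ on the annulus $\Delta \setminus \Delta'$, the same holds on the component of $\Delta \setminus E_z$ containing this annulus. Since $E_z \neq \emptyset$, this component has a boundary point in $E_z$. But $u_t \geq \rho$ tends to $\infty$ at every point of $E$, a contradiction.

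By the claim, there is a compact set $K_t \subset U \setminus E$ with $\int_{K_t} T_t \wedge \beta > 0$. Proposition \ref{prop: cutoff} gives $\chi_t \in C_c^\infty(X)$, equal to $1$ on $K_t$, such that
$$\|d\chi_t\|_{T_t}^2 \leq \frac{1}{t^2}\int_{K_t} T_t \wedge \beta \leq \frac{1}{t^2} \int_{U \setminus E} \chi_t^2\, T_t \wedge \beta.$$
The last integral is finite, because $\overline U \cap \textup{supp}\, \chi_t$ is compact in $X$. After multiplying $\chi_t$ by a positive constant, we can assume that this integral equals $1$, and then $\|d\chi_t\|_{T_t} \leq 1/t$.

Let $S_t := \chi_t^2\, T_t$, extended by zero across $E$. This is a positive current on $U$, supported in $B \times \Delta'$, with $\int_U S_t \wedge \beta = 1$. If $\alpha$ is a real test $1$-form on $U$, then $\chi_t^2 \alpha$ is a test form on $U \setminus E$, where $T_t$ is closed. Using \eqref{eq: CS} we obtain
$$\Big| \int_U S_t \wedge d\alpha \Big| = 2\Big| \int_{U \setminus E} d\chi_t \wedge \chi_t \alpha \wedge T_t \Big| \leq \frac{4}{t}\|\alpha\|_{S_t}.$$
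By Lemma \ref{lem: compact}, along a sequence $t_k \to \infty$ the currents $S_{t_k}$ converge to a closed positive current $S$ of positive degree. Any compact subset of $U \setminus E$ lies in $\{\rho < t\}$ for large $t$, and $S_t$ vanishes there. Hence $S$ is supported in $E$.
\end{proof}

\section{A family of polar sets}

In this section we prove Theorem \ref{thm: family}. We begin with a criterion for pluripolarity, modeled on the construction of Evans potentials. It will be applied twice: to the set $A$ itself, and to the locus where different leaves of $A$ cross.

\begin{lemma}\label{lem: nets}
Let $Z$ be a connected complex manifold. Let $\mathcal F$ be a set of bounded holomorphic functions on $Z$ that is compact in the sup norm and does not contain the zero function. Assume that there are $C,c > 0$ and subsets $\mathcal F_m \subset \mathcal F$, $m \geq 1$, such that
$$\# \mathcal F_m \leq C\, 9^m \ \ \textup{ and } \ \ \min_{f' \in \mathcal F_m} \sup_Z |f - f'| \leq C e^{-c 10^m} \ \textup{ for all } f \in \mathcal F.$$
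Then $N := \bigcup_{f \in \mathcal F} \{f = 0\}$ is closed and has a zero mass potential on $Z$.
\end{lemma}

\begin{proof}
The set $N$ is closed because $\mathcal F$ is compact. After rescaling we can assume that $|f| \leq 1$ for all $f \in \mathcal F$. We put
$$\psi := \sum_{m \geq 1} 10^{-m} \sum_{f \in \mathcal F_m} \log |f|.$$
The functions $\log|f|$, $f \in \mathcal F$, form a bounded set in $L^1_{loc}$. Indeed, otherwise a sequence of them would tend to $-\infty$ locally uniformly, by the compactness theorem for negative psh functions, and this would give $0 \in \mathcal F$. As $\sum_m (9/10)^m < \infty$, the decreasing partial sums converge in $L^1_{loc}$, so $\psi$ is psh.

On a compact set disjoint from $N$ the functions $|f|$, $f \in \mathcal F$, have a common positive lower bound. The series converges uniformly there, hence $\psi$ is pluriharmonic off $N$. If $x \in N$, then each $\mathcal F_m$ contains a function $f'$ with $\log|f'(x)| \leq \log C - c10^m$. Consequently $\psi(x) \leq \sum_m (10^{-m}\log C - c) = -\infty$.
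\end{proof}

\paragraph{A Schottky group.} Let $\Gamma$ be the free group on two generators $a,b$, and let $|g|$ denote the length of the reduced word $g \in \Gamma$. There are $4 \cdot 3^{m-1}$ elements of length $m \geq 1$. We put
$$c_a = 10, \ \ c_{a^{-1}} = 20, \ \ c_b = 30, \ \ c_{b^{-1}} = 40,$$
and let $\Gamma$ act on the upper half plane $\HH$ by
$$s(\zeta) := c_s - \frac{1}{\zeta - c_{s^{-1}}}, \ \ \ s \in \{a,a^{-1},b,b^{-1}\}.$$
If $D_s$ is the disc of radius $1$ centered at $c_s$, then $s$ maps the exterior of $D_{s^{-1}}$ onto $D_s$. Thus $\Gamma$ is a classical Schottky group. It acts freely and properly discontinuously on $\HH$, with fundamental domain $\HH \setminus \bigcup_s D_s$. The quotient
$$R := \HH/\Gamma$$
is the interior of a compact bordered surface of Euler characteristic $-1$. Its boundary consists of three curves, coming from $[11,19]$, from $[31,39]$, and from the remaining two arcs of $(\R \cup \{\infty\}) \setminus \bigcup_s D_s$. Hence $R$ is the interior of a pair of pants.

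\begin{lemma}\label{lem: phi}
There exists $\phi \in \OO(\HH)$ with $|\phi(i)| > e^{-2}$ and
\begin{equation}\label{eq: decay}
|\phi(g^{-1}\zeta)| \leq \exp\big(-10^{|g|} \im \zeta\big), \ \ \ g \in \Gamma, \ \zeta \in \HH.
\end{equation}
\end{lemma}

\begin{proof}
For each letter $s$ we have $\im s(\zeta) = \im \zeta/|\zeta - c_{s^{-1}}|^2$. When a reduced word $g = s_1 \cdots s_m$ is applied to $i$, the letter $s_k$ acts either on $i$, or on a point of $D_{s_{k+1}}$ with $s_{k+1} \neq s_k^{-1}$. In both cases this point is at distance at least $9$ from $c_{s_k^{-1}}$. We obtain $\im g(i) \leq 81^{-|g|}$. Consider the series of positive harmonic functions
$$h(\zeta) := \sum_{g \in \Gamma} 10^{|g|} \im g(\zeta).$$
We have
$$h(i) \leq 1 + \sum_{m \geq 1} 4 \cdot 3^{m-1} \Big(\frac{10}{81}\Big)^m = 1 + \frac{40}{51} < 2.$$
By Harnack's theorem $h$ is harmonic on $\HH$, so there is $\phi \in \OO(\HH)$ with $|\phi| = e^{-h}$. Keeping only the term indexed by $g$, we see that $h(g^{-1}\zeta) \geq 10^{|g|}\im \zeta$, which is \eqref{eq: decay}.
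\end{proof}

\paragraph{The leaves.} Let $\Sigma$ be the Cantor set of infinite reduced words $\xi = s_1 s_2 \cdots$, and let $\Sigma_s \subset \Sigma$ consist of the words starting with the letter $s$. The group $\Gamma$ acts on $\Sigma$ by homeomorphisms, through left multiplication followed by cancellation. We note that
\begin{equation}\label{eq: paradox}
a \Sigma_{a^{-1}} = \Sigma \setminus \Sigma_a, \ \ \ \ b \Sigma_{b^{-1}} = \Sigma \setminus \Sigma_b.
\end{equation}
Let $\kappa: \Sigma \to \C$ take the values $1,-1,i,-i$ on $\Sigma_a,\Sigma_{a^{-1}},\Sigma_b,\Sigma_{b^{-1}}$ respectively. To each $\xi \in \Sigma$ we attach the Poincar\'e series
$$W_\xi(\zeta) := \sum_{g \in \Gamma} \kappa(g^{-1}\xi)\, \phi(g^{-1}\zeta).$$
By \eqref{eq: decay}, it converges absolutely and uniformly on each half plane $\HH_y := \{\im \zeta > y\}$, $y > 0$. Thus $W_\xi$ is holomorphic on $\HH$, and is bounded on $\HH_y$ independently of $\xi$.

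\begin{lemma}\label{lem: W}
Let $\xi,\eta \in \Sigma$. Then the following hold:\\
\textup{(i)} $W_{g\xi}(g\zeta) = W_\xi(\zeta)$ for all $g \in \Gamma$ and $\zeta \in \HH$;\\
\textup{(ii)} if the first $m$ letters of $\xi$ and $\eta$ agree, then $|W_\xi - W_\eta| \leq C_y\, e^{-10^m y/2}$ on $\HH_y$, where $C_y$ only depends on $y$;\\
\textup{(iii)} if $\xi \neq \eta$, then $W_\xi \not\equiv W_\eta$.
\end{lemma}

\begin{proof}
Part (i) follows by reindexing the series.

In the situation of (ii), let $|g| < m$. Multiplication by $g^{-1}$ cancels at most $m-1$ letters, so $g^{-1}\xi$ and $g^{-1}\eta$ start with the same letter, and the corresponding terms of the two series agree. Hence on $\HH_y$ we have
$$|W_\xi - W_\eta| \leq 2\sum_{k \geq m} 4^k e^{-10^k y} \leq 2 e^{-10^m y/2} \sum_{k \geq 0} 4^k e^{-10^k y/2}.$$

For (iii), we use (i) to remove the longest common initial segment of $\xi$ and $\eta$. We can then assume that their first letters differ, so $|\kappa(\xi) - \kappa(\eta)| \geq \sqrt 2$. At $\zeta = i$ the term of the identity element dominates:
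$$|W_\xi(i) - W_\eta(i)| \geq \sqrt 2\, e^{-2} - 2\sum_{k \geq 1} 4^k e^{-10^k} > 0.19 - 0.001 > 0.$$
This proves (iii).
\end{proof}

By (ii), $W_\xi$ depends continuously on $\xi$ in the sup norm of each $\HH_y$. Therefore, for a closed set $\Lambda \subset \Sigma$, the union of graphs
$$\tilde A_\Lambda := \{(\zeta, W_\xi(\zeta)) \ | \ \zeta \in \HH, \ \xi \in \Lambda\}$$
is closed in $\HH \times \C$ and proper over $\HH$. Letting $\Gamma$ act on the first factor, (i) gives $g\tilde A_\Lambda = \tilde A_{g\Lambda}$. In particular $\tilde A_\Sigma$ is $\Gamma$-invariant, and we define
$$A := \tilde A_\Sigma/\Gamma \subset R \times \C.$$

Different graphs may intersect. The next lemma shows that this happens rarely enough.

\begin{lemma}\label{lem: crossing}
Let $\Lambda$ be a nonempty proper subset of $\Sigma$ that is open and closed. Then
$$N_\Lambda := \{\zeta \in \HH \ | \ W_\xi(\zeta) = W_\eta(\zeta) \textup{ for some } \xi \in \Lambda, \ \eta \in \Sigma \setminus \Lambda\}$$
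is closed and polar.
\end{lemma}

\begin{proof}
It is enough to argue on $\HH_y$ for each $y > 0$. By Lemma \ref{lem: W}(ii) and (iii), the family
$$\mathcal F := \{W_\xi - W_\eta \ | \ \xi \in \Lambda, \ \eta \in \Sigma \setminus \Lambda\}$$
is compact in the sup norm of $\HH_y$ and does not contain $0$. Group the pairs $(\xi,\eta)$ according to the first $m$ letters of $\xi$ and of $\eta$, and form $\mathcal F_m$ by picking one pair from each nonempty group. Then $\#\mathcal F_m \leq (4 \cdot 3^{m-1})^2 \leq 2 \cdot 9^m$. Due to Lemma \ref{lem: W}(ii), Lemma \ref{lem: nets} applies with $c = y/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: family}]
Part (i) is clear from the construction. For (ii), fix $y > 0$ and a disc $\Delta$, and consider the functions $w - W_\xi(\zeta)$, $\xi \in \Sigma$, on $\HH_y \times \Delta$. Picking one $\xi$ for each initial segment of length $m$, we see from Lemma \ref{lem: W}(ii) that this family satisfies the assumptions of Lemma \ref{lem: nets}. Hence $\tilde A_\Sigma$ has a zero mass potential on $\HH_y \times \Delta$. As $y$ and $\Delta$ are arbitrary and $\HH \to R$ is a covering, (ii) follows.

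We turn to (iii). Let $S$ be a closed positive $(1,1)$-current on $B \times \C$ supported in $A$, and let $d := \deg S$. By the assumption on fundamental groups, the preimage $\tilde B \subset \HH$ of $B$ is connected. The lift $\tilde S$ of $S$ to $\tilde B \times \C$ is $\Gamma$-invariant, is supported in $\tilde A_\Sigma$, and has degree $d$.

Let $\Lambda$ be as in Lemma \ref{lem: crossing}. By that lemma and (d), the open set $\tilde B \setminus N_\Lambda$ is connected. Over this set, $\tilde A_\Sigma$ is the disjoint union of the closed sets $\tilde A_\Lambda$ and $\tilde A_{\Sigma \setminus \Lambda}$. Consequently, near any point of $(\tilde B \setminus N_\Lambda) \times \C$, the current $\mathbf 1_{\tilde A_\Lambda}\tilde S$ equals either $\tilde S$ or $0$. It is therefore closed there, and we can define
$$\mu(\Lambda) := \deg \big( \mathbf 1_{\tilde A_\Lambda}\tilde S \big) \ \textup{ over } \ \tilde B \setminus N_\Lambda.$$
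We have $g\tilde A_\Lambda = \tilde A_{g\Lambda}$ and $gN_\Lambda = N_{g\Lambda}$. Invariance of $\tilde S$ and additivity of the degree then give
$$\mu(g\Lambda) = \mu(\Lambda), \ \ \ \ \mu(\Lambda) + \mu(\Sigma \setminus \Lambda) = d.$$
Combining this with \eqref{eq: paradox}, we obtain
$$\mu(\Sigma_a) + \mu(\Sigma_{a^{-1}}) = d, \ \ \ \ \mu(\Sigma_b) + \mu(\Sigma_{b^{-1}}) = d.$$
On the other hand, we can pick a disc in $\tilde B$ that misses the closed polar set $\bigcup_s N_{\Sigma_s}$. Over this disc the four sets $\tilde A_{\Sigma_s}$ are disjoint and cover $\tilde A_\Sigma$, so $\sum_s \mu(\Sigma_s) = d$. Thus $2d = d$, i.e., $d = 0$.
\end{proof}

\begin{remark}
Applying Lemma \ref{lem: nets} with $\zeta$ fixed shows that every fiber of $A \to R$ is a compact polar set. Since $\Sigma$ has only countably many open and closed subsets, Lemma \ref{lem: crossing} shows that $\xi \to W_\xi(\zeta)$ is injective for $\zeta$ outside a polar set. For such $\zeta$ the fiber is a polar Cantor set, as in \cite[Example 5.3]{DM}.
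\end{remark}

\section{Construction of the domain}\label{sec: domain}

We now place a piece of $A$ inside a copy of $\C^2$, in such a way that it becomes closed.

\paragraph{A Fatou--Bieberbach domain.} Consider the automorphism
$$H(x_1,x_2) := \Big( x_1^2 + \frac{x_2}{2}, \ \frac{x_1}{2} \Big)$$
of $\C^2$. It fixes the origin, with eigenvalues $\pm 1/2$. The basin of an attracting fixed point of an automorphism of $\C^n$ is biholomorphic to $\C^n$ \cite[Appendix]{RR}. Hence the basin $Y$ of the origin is biholomorphic to $\C^2$. We put
$$P := \{|x_1| \leq 1/4, \ |x_2| \leq 1/4\}, \ \ \ \ Q := \{|x_1| \geq \max(2,|x_2|)\}.$$
On $P$ the map $H$ multiplies the norm $\max(|x_1|,|x_2|)$ by at most $3/4$. On $Q$ we have $|x_1^2 + x_2/2| \geq \frac{3}{2}|x_1|$, so $H(Q) \subset Q$ and all orbits in $Q$ tend to infinity. As a result,
\begin{equation}\label{eq: PQ}
P \subset Y, \ \ \ \ Q \cap Y = \emptyset.
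\end{equation}

\paragraph{Positioning the family.} By Koebe's theorem, a finitely connected planar surface is conformal to a circle domain. As the three boundary curves of $R$ are nondegenerate, we can identify
$$R = \{z \in \C \ | \ |z| < 1, \ |z - z_1| > r_1, \ |z - z_2| > r_2\},$$
where the two removed closed discs are disjoint and lie in the unit disc. For $\delta > 0$ let
$$R_\delta := \{|z| < 1 - \delta, \ |z - z_1| > r_1 + \delta, \ |z - z_2| > r_2 + \delta\}.$$
Fix $\delta$ so small that the two closed discs removed in $R_{2\delta}$ are still disjoint and lie in $\{|z| < 1 - 2\delta\}$. Put $B := R_{2\delta}$ and $B' := R_\delta$. Then $B \Subset B' \Subset R$, and $\pi_1(B) \to \pi_1(R)$ is an isomorphism.

The functions
$$f_0 := \frac{z}{1-\delta}, \ \ \ f_1 := \frac{r_1 + \delta}{z - z_1}, \ \ \ f_2 := \frac{r_2 + \delta}{z - z_2}$$
are holomorphic on $R$ and have modulus less than $1$ on $\overline B$. On each boundary circle of $B'$, one of them has modulus $1$ and the other two have smaller modulus. Hence, for $k$ large enough, $p := 4(f_0^k + f_1^k + f_2^k)$ satisfies
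$$|p| \leq 1/8 \ \textup{ on } \overline B, \ \ \ \ |p| \geq 3 \ \textup{ on } \partial B'.$$

By Theorem \ref{thm: family}(i), the set $A' := A \cap (\overline{B'} \times \C)$ is compact. Choose $\Delta = \{|w| < \ell\}$ with $A' \subset \overline{B'} \times \Delta$, and define
$$\Phi: R \times \C \to \C^2, \ \ \ \Phi(z,w) := \Big( p(z) + \frac{w}{8\ell}, \ \frac{z}{4} \Big).$$
This map is a biholomorphism onto an open set. By the choice of $p$,
\begin{equation}\label{eq: position}
\Phi(\overline B \times \overline \Delta) \subset P, \ \ \ \ \Phi(\partial B' \times \overline \Delta) \subset Q.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We identify $\C^2$ with $Y$, and we put
$$E := \Phi(A') \cap Y, \ \ \ \ X := Y \setminus E.$$
Since $A'$ is compact, $E$ is closed in $Y$. By \eqref{eq: PQ} and \eqref{eq: position}, the part of $A'$ over $\partial B'$ is mapped outside $Y$. Thus $E$ is contained in the open set $Y \cap \Phi(B' \times \C)$, and in this open set it coincides with $\Phi(A)$. By Theorem \ref{thm: family}(ii), $E$ has a zero mass potential $\psi$ near each of its points.

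This has three consequences. First, $E$ is complete pluripolar, by (e). Second, by (d), $X$ is connected, and any bounded above psh function on $X$ extends to $Y \simeq \C^2$, hence is constant. Third, $-\psi$ is pluriharmonic off $E$ and tends to $\infty$ at $E$. Therefore $X$ is locally pseudoconvex in $Y \simeq \C^2$, and it is Stein by Oka's theorem. We have shown that $X$ is a parabolic Stein surface.

Using \eqref{eq: PQ} and \eqref{eq: position} again, $\Phi$ makes $U := B \times \Delta$ a box in $Y$. On $\overline U$ the set $E$ agrees with $A$, so it is horizontal in $U$. By Theorem \ref{thm: family}(iii), it supports no closed positive current of positive degree on $U$. Theorem \ref{thm: current} now shows that $X$ has no psh exhaustion of slow growth.
\end{proof}

\section{Applications}

We keep the notation of Section \ref{sec: domain}.

\begin{proof}[Proof of Corollary \ref{cor: functions}]
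Part (i) follows from Theorem \ref{thm: main} and the two theorems of \cite{AKT} and \cite{AS} stated in the introduction.

For (ii), fix a disc $\Delta' \Subset \Delta$ with $E \cap \overline U \subset \overline B \times \Delta'$. We claim that $E \cap \overline U$ has a relatively open neighborhood $V \subset \overline B \times \Delta'$ that supports no closed positive current of positive degree on $U$. Otherwise we could find such currents in arbitrarily small neighborhoods. After normalization they satisfy \eqref{eq: almost_closed} with $\ve_k = 0$. Lemma \ref{lem: compact} then gives a closed positive current of positive degree supported in $E$, contradicting Theorem \ref{thm: family}(iii).

Let $L_0$ be the $\OO(X)$-hull of the compact set $\overline U \setminus V \subset X$. Since $L_0$ is compact in $X$ and $E$ is nowhere dense, there is a point $x \in U \setminus (E \cup L_0)$. Choose $f \in \OO(X)$ with $|f| \leq 1$ on $L_0$ and $f(x) = 4$, and put $L := L_0 \cup \{x\}$.

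Suppose that $F,G \in \OO(Y)$, that $G$ has no zeros on $L$, and that $|f - F/G| < 1$ on $L$. Then $\lambda := F(x)/G(x)$ satisfies $|\lambda| > 3$, while $|F/G| < 2$ on $L_0$. So the curve $\{F = \lambda G\}$ passes through $x$ and misses $L_0$. Its intersection with $U$ is a nonempty analytic curve contained in $V$, hence a finite branched cover of $B$. Its current of integration has positive degree, contradicting the choice of $V$.
\end{proof}

We finish with the higher dimensional statement. A rotation invariant function on $Z \times (\C^*)^m$ can be viewed as a family $t \to u_t$ of functions on $Z$, where $t = (\log|w_1|,\ldots,\log|w_m|) \in \R^m$. The following is a Stein counterpart of the fact that the Legendre transform of a geodesic line has zero mass \cite[Theorem 1.1]{DM}.

\begin{prop}\label{prop: Legendre}
Let $Z$ be a Stein manifold, and let $u$ be a rotation invariant special exhaustion of $Z \times (\C^*)^m$. Then $\hat u_0 := \inf_{t \in \R^m} u_t$ is a special exhaustion of $Z$.
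\end{prop}

\begin{proof}
The set $\{\hat u_0 < r\}$ is the projection of $\{u < r\}$, hence it is relatively compact. In particular $\hat u_0 \not\equiv -\infty$, and $\hat u_0$ is psh by Kiselman's minimum principle \cite{Ki}.

Choose a compact set $K \subset Z$ such that $u$ is maximal on $\Omega := (Z \setminus K) \times (\C^*)^m$. Let $v$ be psh on $Z \setminus K$, with $v \leq \hat u_0$ outside a compact set $K' \subset Z \setminus K$. Regard $v$ as a function on $\Omega$. The set $\{v > u\}$ lies over $K'$ and is contained in $\{u < \sup_{K'} v\}$, so it is relatively compact in $\Omega$. Maximality of $u$ gives $v \leq u_t$ for all $t$, that is, $v \leq \hat u_0$. Thus $\hat u_0$ is maximal on $Z \setminus K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: higher}]
The product $X \times (\C^*)^m$ is Stein. Its complement in $\C^{2+m}$ is closed and pluripolar, so it is parabolic by (d). By Proposition \ref{prop: Legendre}, an invariant special exhaustion of this product would yield a special exhaustion of $X$, which Theorem \ref{thm: main} excludes.
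\end{proof}

\end{document}
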